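# Higher-Order Fermi-Pasta-Ulam-Tsingou Recurrences of Every Order and the Singularities of Their Periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pace and Campbell found numerically that the α and β Fermi-Pasta-Ulam-Tsingou (FPUT) lattices, started in the fundamental mode, show several orders of recurrences, with periods that appear to diverge at isolated energies. We prove that recurrences of every order occur in sufficiently long lattices. At weak nonlinearity we derive the super-recurrence period in closed form. It has a pole in the β lattice with β > 0, and none in the α lattice. In explicit energy ranges, all higher periods are given by the nearest-integer continued fraction of one ratio of beat frequencies. In the limit of long lattices, their singularities are simple poles located exactly at nonlinear resonances, and these poles are dense in energy. We also prove that nested recurrences appear at the center of the β singularity. For the α lattice, we extend the existence of all orders to all but countably many values of Eα²(N+1)³.

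> The energy placed in the lowest mode of an anharmonic chain returns to it again and again. The quality of these returns oscillates, the quality of the best returns oscillates in turn, and so on. So far this hierarchy has been known from simulations and formal series. Here it is derived from the equations of motion. Each level of the hierarchy performs one step of a continued fraction algorithm, and a period diverges when the algorithm terminates.

## I. Introduction

Fermi, Pasta, Ulam, and Tsingou [1] found that a chain started in its lowest mode comes back close to that state instead of thermalizing. Tuck and Menzel [2] later saw a slow modulation of these returns, the super-recurrences. Zabusky and Kruskal [3] related the returns to the Korteweg–de Vries (KdV) equation. Sholl and Henry [4] used a formal shifted-frequency expansion to explain the super-recurrences of the α lattice as beats, but found no general counterpart in the β lattice.

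Pace and Campbell [5] observed that the modulation repeats on further levels. We use their terms: the FPUT recurrences are first-order recurrences (1oRs), the super-recurrences are 2oRs, and the peaks among the $n$oRs are the $(n+1)$oRs. They reported apparent singularities in the periods and conjectured that nonlinear resonances cause them. They found singularities of the second-order period in the β lattice only, and saw new "nested" recurrences near the centers of singularities.

Related work includes the β recurrence time [6], q-breathers and their resonances [7,8], and Poincaré–Lindstedt series for q-tori [9]. On the rigorous side, the KdV approximation holds for times of order $N^3$ [10,11], and a higher-order normal form is known [12]. Low-mode packets persist for longer times [13–15]; see the survey [16]. Hairer and Lubich [13] are closest in method, since they control multi-frequency expansions for single-mode data. To our knowledge, no earlier result proves that super-recurrences exist or determines the periods of the higher orders. This requires following the solution for times up to $N^5$, accurately enough to compare the heights of neighboring recurrences.

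Section II defines the lattices and their recurrences. Section III puts the shifted-frequency expansion on a rigorous footing. Section IV proves the existence of 1oRs and 2oRs. Section V treats all higher orders, the singularities, and the nested recurrences. Section VI removes the smallness of the energy parameter in the α lattice. The appendices contain the series and the error estimates.

## II. The Lattices and Their Recurrences

The Hamiltonian is

$$H=\sum_{n=1}^N\frac{p_n^2}{2}+\sum_{n=0}^N V(q_{n+1}-q_n),\qquad q_0=q_{N+1}=0,$$

with $V(r)=r^2/2+\alpha r^3/3$ or $V(r)=r^2/2+\beta r^4/4$. Put $h=\pi/(2(N+1))$. The initial state is $q_n=A\sin 2nh$, $p_n=0$, with energy $E$. We may take $\alpha,A>0$, and we write $\varsigma=\operatorname{sgn}\beta$.

We use a fast time $\tau=2ht$ and a slow time $s=2h^3t$. Write

$$q_{n+1}-q_n=\tfrac12A\sin h\;u(x_n,\tau),\qquad x_n=(2n+1)h,\qquad u=\sum_{k=1}^N u_k\,2\cos kx .$$

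Let $\mu$ multiply mode $k$ by $\mu_k=\sin(kh)/h$. The equations of motion become

$$u_{\tau\tau}+\mu^2\big(u+h^2g(u)\big)=0,\qquad u|_{\tau=0}=4\cos x,\qquad u_\tau|_{\tau=0}=0. \tag{1}$$

In the α lattice, $g=\varepsilon u^2$ with $h^2\varepsilon=\frac12\alpha A\sin h$. In the β lattice, $g=\varsigma\varepsilon^2u^3$ with $h^2\varepsilon^2=\frac14|\beta|A^2\sin^2h$. The usual energy parameters are

$$R=E\alpha^2(N+1)^3=\frac{\pi^4\varepsilon^2}{4},\qquad S=E\beta(N+1)=\varsigma\pi^2\varepsilon^2\big(1+O(h^2\varepsilon^2)\big).$$

Let $\langle\cdot\rangle$ be the lattice average, and let $\Gamma'=g$ with $\Gamma(0)=0$. The rescaled energy is

$$\mathcal H=\sum_k e_k+h^2\langle\Gamma(u)\rangle=4+O(h^2\varepsilon^2),\qquad e_k=u_k^2+\mu_k^{-2}(\partial_\tau u_k)^2 ,$$

and the fraction of the energy in mode $k$ is $E_k/E=e_k/\mathcal H$. In all regimes below, $E$ is far below any potential barrier. The solution is therefore global and $E_1/E$ is uniformly bounded.

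The energy $E_1$ carries a small ripple at frequencies of order $1/N$, whose crests are not recurrences. We remove it with a low-pass filter. Fix an even real function $\chi$ whose Fourier transform is smooth, compactly supported, and equal to 1 on $[-100,100]$. Set $\bar E_1=\chi*E_1$, with the convolution taken in $s$.

**Definition.** The 1oRs are the local maxima of $\bar E_1$. List the $n$oRs in order of time, with heights $H_j$. The $j$th is an $(n+1)$oR if $H_{j-1}<H_j\ge H_{j+1}$.

We write $t^{(n)}_j$ for the $j$th $n$oR after $t=0$. As in Ref. [5], the mean period is $t_w^{(n)}/w$ for large $w$.

The *weakly nonlinear limit* means any sequence of lattices with $N\to\infty$ and $\varepsilon\to0$. In the α lattice the relative rates are arbitrary. In the β lattice we also require $|S|\le(N+1)^{-1/10}$. Put $\eta=h^2+\varepsilon^2$, and

$$y=\frac{\varepsilon^2}{h^2}=\frac{16E\alpha^2(N+1)^5}{\pi^6}\quad(\alpha),\qquad y=\frac{\varsigma\varepsilon^2}{h^2}\simeq\frac{4E\beta(N+1)^3}{\pi^4}\quad(\beta).$$

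The symbol $\simeq$ means that the ratio tends to 1, and $\|x\|$ is the distance from $x$ to the nearest integer.

## III. Revisiting the Shifted-Frequency Expansion

Following Sholl and Henry [4], we expand the solution in phases $\vartheta_k=\Omega_k\tau$ with energy-dependent frequencies. We keep the modes $\mathcal K=\{1,2,\dots,10\}$ in the α lattice and $\mathcal K=\{1,3,\dots,17\}$ in the β lattice. List them as $1<k_1<k_2<\cdots$.

Put $\zeta=\varepsilon^2$ for α and $\zeta=\varepsilon^4$ for β, so that $\varepsilon^{2k_i-2}=\zeta^i$. The beat frequencies in slow time, and their detunings, are

$$\nu_i=\frac{k_i\Omega_1-\Omega_{k_i}}{h^2},\qquad \delta_i=\nu_i-n_i\nu_1,\qquad n_i=\frac{k_i^3-k_i}{k_1^3-k_1}\in\mathbb Z .$$

By energy conservation, the *deficit* $D=1-E_1/E$ equals

$$D=\mathcal H^{-1}\Big(\sum_{k\ge2}e_k+h^2\langle\Gamma(u)\rangle\Big). \tag{2}$$

**Proposition 1.** *For small $h$ and $\varepsilon$, there is a trigonometric polynomial $u^a$ in $x$ and the $\vartheta_k$, of bounded degree and with bounded coefficients, that has the following properties.*

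*(i) It satisfies the initial conditions in (1) exactly. It satisfies the equation up to a residual $O(h^2\varepsilon^\ell)$, where $\ell=10$ for α and $\ell=18$ for β. Moreover, $u^a=4\cos x\cos\vartheta_1+O(\zeta^{1/2})$ and $\Omega_1=\mu_1+O(h^2\varepsilon^2)$.*

*(ii) The $\nu_i$ are analytic in $(h^2,\varepsilon^2)$, every $\delta_i$ is $O(\eta)$, and the leading values are those of Table I.*

*(iii) Let $D^a$ be the right side of (2) evaluated on $u^a$. Then $\chi*D^a=\Phi(\nu s)$, where*

$$\Phi(\varphi)=\text{const}+\zeta F_1(\varphi_1)+\zeta^2F_2(\varphi_1,\varphi_2)+\zeta^3F_3(\varphi_1,\varphi_2,\varphi_3)+\zeta^4F_4(\varphi). \tag{3}$$

*The $F_i$ are even real trigonometric polynomials with bounded degree and coefficients. For $i\le3$,*

$$F_i(0,\dots,0,\varphi_i)=-2b_i^2\cos\varphi_i+O(\eta). \tag{4}$$

**Table I.** The error in $\nu_1$ is $O(\eta)$, and the errors in $\delta_2,\delta_3$ are $O(\eta^2)$.

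| | α lattice | β lattice |
|---|---|---|
| $k_1,k_2,k_3$ | 2, 3, 4 | 3, 5, 7 |
| $n_2,n_3$ | 4, 10 | 5, 14 |
| $\nu_1$ | 1 | 4 |
| $\delta_2$ | $-h^2-5\varepsilon^2$ | $-16h^2+15\varsigma\varepsilon^2$ |
| $\delta_3$ | $-6h^2-16\varepsilon^2$ | $-112h^2+\frac{105}{2}\varsigma\varepsilon^2$ |
| $b_1,b_2,b_3$ | $1,\ \frac14,\ \frac1{36}$ | $\frac38,\ \frac9{256},\ \frac3{2048}$ |

**Proposition 2.** *Fix $K$. In the weakly nonlinear limit, for $|s|\le K/\eta$ and $r=0,1,2$,*

$$\big|\partial_s^r\big(1-\bar E_1/E-\Phi(\nu s)\big)\big|\le C_K\,\varepsilon^{p}/\eta, \tag{5}$$

*where $p=11$ for α and $p=20$ for β.*

The proofs are in Appendices A and B. Since $\varepsilon^2\le\eta$, the error (5) is $o(\zeta^2\eta^2)$ in both lattices. In the β lattice it is also $o(\zeta^3\eta^2)$.

## IV. Existence of Recurrences and Super-Recurrences

Define

$$T_1=\frac{\pi}{h^3\nu_1},\qquad T_2=\frac{\pi}{h^3|\delta_2|},\qquad \sigma=\frac{T_2}{T_1},\qquad\rho=\frac{\delta_3}{\delta_2}.$$

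**Theorem 1.** *Take the weakly nonlinear limit. In the β lattice, assume that $y$ stays away from $16/15$. Fix an integer $M$. Far enough along the sequence, the following hold for $|t|\le(M+\frac12)T_2$.*

*(a) The 1oRs are at the times $jT_1+o(T_1)$, one for each integer $j$.*

*(b) The 2oRs are at the times $t_m^{(2)}=mT_2+O(T_1)$, one for each integer $m$, with $t_0^{(2)}=0$.*

*(c) Their heights satisfy*

$$\frac{\bar E_1(0)-\bar E_1(t^{(2)}_m)}{4\zeta^2E}=\pi^2b_2^2\,\frac{\|m\sigma\|^2}{\sigma^2}+\zeta\, b_3^2\sin^2(\pi m\rho)+o(\eta^2+\zeta). \tag{6}$$

By Table I,

$$T_2\simeq\frac{32(N+1)^5}{\pi^4(1+5y)}\quad(\alpha),\qquad\qquad T_2\simeq\frac{32(N+1)^5}{\pi^4\,|16-15y|}\quad(\beta). \tag{7}$$

In the α lattice, lattice dispersion and nonlinearity detune the beat in the same direction, so (7) is regular and decreases with energy. For $\beta>0$ they compete, and (7) has a pole at

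$$E\beta\,(N+1)^3=\frac{4\pi^4}{15},$$

which is the resonance $10\Omega_1-5\Omega_3+\Omega_5=0$. This is the qualitative difference between the two lattices reported in Ref. [5].

We need an elementary fact about sampling.

**Lemma 1.** *Let $F$ be $C^2$ on a compact interval, with nondegenerate critical points and none at the ends. Suppose that $F_N\to F$ in $C^2$, that $\Delta_N\to0$, and that $d_j=F_N(j\Delta_N)+o(\Delta_N^2)$ uniformly. Then eventually the local minima of the sequence $d_j$ are in one-to-one correspondence with those of $F$, and their positions converge to them.*

*Proof.* The first differences are $\Delta_N(F'+o(1))$, so they have a fixed sign away from the critical points. The second differences are $\Delta_N^2(F''+o(1))$. Hence the first differences are strictly monotone near each critical point and change sign there exactly once. ∎

*Proof of Theorem 1.* **Step 1: first order.** This step holds on any window $|s|\le K/\eta$ and needs no condition on $y$.

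By (3)–(5), the function $(1-\bar E_1/E-\text{const})/\zeta$ differs from $-2b_1^2\cos\nu_1s$ by $o(1)$ in $C^2$. It therefore has exactly one local minimum near each point $s_j=2\pi j/\nu_1$, and no others. This proves (a).

Since the $n_i$ are integers, $\nu s_j\equiv(0,\delta s_j)$ modulo $2\pi$, where $\delta=(\delta_2,\delta_3,\dots)$. Define

$$\Psi(\psi)=\min_{|\nu_1v|\le1}\Phi\big((0,\psi)+\nu v\big),\qquad f(s)=\Psi(\delta s).$$

The deficit at the $j$th 1oR is $d_j=f(s_j)$, up to the error (5).

Because $F_1$ is even, $F_1'(0)=0$. The implicit function theorem then gives a smooth minimizer $v=O(\zeta)$. Expanding in $\zeta$, we obtain

$$\Psi=\text{const}+\zeta^2G_2(\psi_2)+\zeta^3G_3(\psi_2,\psi_3)+\zeta^4G_4(\psi), \tag{8}$$

where $G_4$ is bounded in $C^2$ and

$$G_2=F_2(0,\psi_2),\qquad G_3=F_3(0,\psi_2,\psi_3)-\frac{\big[(\nu_1\partial_1+\nu_2\partial_2)F_2(0,\psi_2)\big]^2}{2\nu_1^2F_1''(0)} .$$

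The bracket vanishes at $\psi_2=0$, because $F_2$ is even. So $G_2$ is even, and (4) gives

$$G_2=-2b_2^2\cos\psi_2+O(\eta),\qquad G_3(0,\psi_3)=-2b_3^2\cos\psi_3+O(\eta). \tag{9}$$

**Step 2: second order.** By Table I and the assumption on $y$, the detuning $|\delta_2|$ is comparable to $\eta$. Thus every ratio $\delta_i/\delta_2$ is bounded.

In the variable $X=|\delta_2|s$, the function $(f-\text{const})/\zeta^2$ tends to $-2b_2^2\cos X$ in $C^2$. The sampling step $2\pi/\sigma$ is comparable to $\eta$, and the error in $d_j/\zeta^2$ is $o(\eta^2)$. Lemma 1 gives exactly one 2oR near each point $s_m^*=2\pi m/|\delta_2|$, and no others. Since $\bar E_1$ is even in time, the one with $m=0$ is at $t=0$.

**Step 3: heights.** We have $f'(s_m^*)=O(\zeta^3\eta)$, and $f''\ge c\zeta^2\eta^2$ for $|\delta_2(s-s_m^*)|\le1$. Since $\zeta\le\eta$, the sample $s_j=s_m^*+v$ with the least deficit has $v=O(1)$. This proves (b).

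For bounded $v$, equations (8) and (9) give

$$f(s_m^*+v)-f(0)=\zeta^2\big(b_2^2+o(1)\big)\delta_2^2v^2+\zeta^3\big(4b_3^2\sin^2\pi m\rho+o(1)\big).$$

The samples are $v\in(2\pi/\nu_1)(\mathbb Z-m\sigma)$. The least value of $\delta_2^2v^2$ among them is $4\pi^2\|m\sigma\|^2/\sigma^2$, which proves (6). ∎

## V. Scaling of the Higher-Order Periods

### A. A continued fraction

Equation (6) shows two sources of third-order modulation. The first is that the crest of the envelope generally falls between two 1oRs. The second is the phase of mode $k_3$. When either dominates, the deficit of the $m$th 2oR is asymptotically an increasing function of $\|m\theta\|$ for a single number $\theta$.

Define

$$\theta_0=\|\theta\|,\qquad \theta_{i+1}=\|1/\theta_i\|,\qquad D_i=\theta_0\theta_1\cdots\theta_i,\qquad D_{-1}=1 .$$

This is the classical nearest-integer continued fraction algorithm [17]. We have $D_{i+1}=|D_{i-1}-a_iD_i|$ with $a_i$ an integer. Hence $D_i=|q_i\theta-p_i|$ with coprime integers $p_i,q_i$.

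**Lemma 2.** *Let $\theta$ be irrational. Give every integer $m$ the order 2 and the depth $\|m\theta\|$. Give the order $n+1$ to the local minima of depth among the integers of order $n$. Then no ties occur, and for $n\ge3$ the integers $m_j^{(n)}$ of order $n$, indexed so that $m_0^{(n)}=0$, satisfy*

$$\Big|m_j^{(n)}-\frac{j}{D_{n-3}}\Big|<\frac1{2D_{n-3}}\qquad(j\in\mathbb Z). \tag{10}$$

*Proof.* We have $\|m\theta\|=\theta_0\operatorname{dist}(m,\theta_0^{-1}\mathbb Z)$, and the points $j/\theta_0$ are more than 2 apart.

If $m$ is the integer nearest to some $j/\theta_0$, its distance is less than $1/2$, while both neighbors have distance greater than $1/2$. Any other integer has a neighbor with strictly smaller distance. So the local minima are exactly the integers nearest to the points $j/\theta_0$.

Their depths are $\theta_0\|j/\theta_0\|=\theta_0\|j\theta_1\|$. This is the original problem with $\theta_1$ in place of $\theta$, and we can iterate. The accumulated rounding error is at most $\frac12\sum_{i=-1}^{n-4}D_i^{-1}$. This is less than $1/(2D_{n-3})$, because every $\theta_i<1/2$. ∎

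**Theorem 2.** *In the weakly nonlinear limit, assume one of the following.*

*(α) In the α lattice, $y\to y_0\in(0,\infty)$. Put $\theta=\dfrac{6+16y_0}{1+5y_0}$.*

*(β) In the β lattice, $y\to0$ and $\sigma\to\theta$ modulo 1.*

*Suppose that $\theta$ is irrational. For every $n\ge3$ and $j\ge1$, the $j$th $n$oR exists far enough along the sequence, and $t_j^{(n)}/T_2\to m_j^{(n)}$. The mean period $T_n$ therefore satisfies*

$$\frac{T_n}{T_2}:=\lim_{w\to\infty}\lim_{N\to\infty}\frac{t_w^{(n)}}{wT_2}=\frac1{\theta_0\theta_1\cdots\theta_{n-3}}=\frac1{|q_{n-3}\theta-p_{n-3}|}. \tag{11}$$

*Proof.* In case (α), we have $\eta^2=o(\zeta)$ and $\rho\to\theta$. Divided by $\zeta b_3^2$, the right side of (6) tends to $\sin^2\pi m\theta$.

In case (β), we have $\zeta=o(\eta^2)$, and $\sigma^{-1}$ is comparable to $\eta$. Divided by $\pi^2b_2^2\sigma^{-2}$, the right side of (6) tends to $\|m\theta\|^2$.

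Both limits are strictly increasing functions of $\|m\theta\|$. By Lemma 2, the first $j$ points of order $n$ are determined by finitely many strict inequalities between these limits. The same inequalities eventually hold for the lattice. Theorem 1(b) converts indices into times, and (10) gives (11). ∎

Both $\rho$ and $\sigma$ are ratios of integer combinations of the $\Omega_k$. So (11) says that every period has the form $2\pi/|\sum c_k\,2h\Omega_k|$ asymptotically, with integers $c_k$. This is the form proposed in Refs. [4,5], and the algorithm now supplies the integers.

### B. Singularities

**Corollary.** *Let $\theta^*=p/q$ in lowest terms, and let $r$ be the first index with $\theta^*_r=0$. For irrational $\theta$ near $\theta^*$, the ratios $T_n/T_2$ with $n<r+3$ are bounded, while*

$$\frac{T_{r+3}}{T_2}=\frac1{q\,|\theta-\theta^*|},\qquad q\ge2^r. \tag{12}$$

*The ratio $T_n/T_2$ is unbounded only near rationals with $r+3\le n$.*

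*Proof.* Each $\theta_i$ is continuous in $\theta$ as long as its predecessors are nonzero. This gives both statements on boundedness.

Near $\theta^*$, the quantity $D_r$ is one of finitely many expressions $|q'\theta-p'|$ with coprime coefficients, and it tends to zero. Close enough to $\theta^*$, it therefore equals $|q\theta-p|$. Finally, at $\theta^*$ the algorithm is a Euclidean algorithm, so $1/q=D_{r-1}\le2^{-r}$. ∎

Every rational $\theta$ thus produces a simple pole. The poles of all orders together are dense, and the bound on $q$ shows that they narrow as the order increases.

**The α lattice.** As $y$ increases from $0$ to $\infty$, the number $\theta$ decreases from $6$ to $16/5$. So $T_3$ has exactly two poles in this range:

| $\theta$ | $E\alpha^2(N+1)^5$ | Resonance | $T_3$ near the pole |
|---|---|---|---|
| 5 | $\pi^6/144$ | $9\Omega_1-10\Omega_2+5\Omega_3-\Omega_4=0$ | $\pi h^{-5}/\lvert1-9y\rvert$ |
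| 4 | $\pi^6/32$ | $4\Omega_1-6\Omega_2+4\Omega_3-\Omega_4=0$ | $\pi h^{-5}/\lvert2-4y\rvert$ |

The new poles of $T_4$ lie at $\theta=a\pm1/q$, with $a$ an integer and $q\ge2$. They accumulate at the poles of $T_3$.

**The β lattice.** At $\varepsilon=0$ we have $h^3\nu_1=4\sin^3h$ and $h^3\delta_2=-16\sin^5h$. For $y\to0$, Table I and analyticity give $\partial\sigma/\partial(\varsigma\varepsilon^2)\simeq15/(64h^4)$. Hence, when $E\beta(N+1)^5$ is bounded,

$$\sigma=\frac1{4\sin^2h}+\frac{15\,E\beta\,(N+1)^5}{4\pi^6}+o(1).$$

Every $\theta$ can therefore be reached by tuning the energy. The poles of $T_3$ are asymptotically equally spaced in $E\beta$, with spacing $4\pi^6/(15(N+1)^5)$.

### C. Nested recurrences

We now enter the center of the pole of (7), which Theorem 1 excluded.

**Theorem 3.** *Let $\beta>0$ and take the weakly nonlinear limit, with the energy tuned so that $\delta_2/(\varepsilon^2\delta_3)\to\kappa\in\mathbb R$. Suppose that*

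$$F_\kappa(X)=\kappa^2X^2+\frac{1-\cos X}{288}$$

*has only nondegenerate critical points. Then, on bounded intervals of $X=|\delta_3|s$, the 2oRs converge one-to-one to the local minima of $F_\kappa$.*

*Minima other than $X=0$ exist exactly when $|\kappa|<\kappa_*$, where*

$$576\,\kappa_*^2=\max_{X>0}\Big(-\frac{\sin X}{X}\Big),\qquad \kappa_*\approx0.019.$$

*For $\kappa=0$, the 2oRs are asymptotically equally spaced, with period $\simeq4(N+1)^5/(7\pi^4)$.*

*Proof.* By Table I, the tuning is possible for every $\kappa$. It forces $y\to16/15$ and $\delta_3\simeq-56h^2$.

For bounded $X$ we have $\delta_2s\to0$. Since $G_2$ is even and $\zeta=\varepsilon^4$, equations (8) and (9) give

$$\frac{f-f(0)}{\zeta^3}\to b_2^2\kappa^2X^2+2b_3^2(1-\cos X)=b_2^2F_\kappa(X)$$

in $C^2$, where we used $b_3/b_2=1/24$. The sampling step is comparable to $\eta$, and the error (5) is $o(\zeta^3\eta^2)$. Lemma 1 therefore applies.

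The nonzero critical points solve $\sin X/X=-576\kappa^2$, which gives the threshold. For $\kappa=0$ the minima are at $X\in2\pi\mathbb Z$, so the period is $\simeq\pi/(56h^5)$. ∎

At the exact resonance $\delta_2=0$, the second-order period is therefore finite. The long modulation, of depth $\varepsilon^8$, gives way to a faster one of depth $\varepsilon^{12}$, driven by mode 7. This is the kind of nesting described in Ref. [5].

## VI. Dependence on the Energy Parameter

The simulations of the α lattice in Ref. [5] include values of $R$ that are not small. We have no formula for the periods there, but we can still prove that every order occurs.

**Theorem 4.** *Fix $R>0$ outside a countable set, and fix integers $n,w\ge1$. There are $C,\gamma>0$ such that the following holds in the α lattice for all large $N$. Every real-analytic function within $\gamma$ of $E_1/E$ on $0\le t\le C(N+1)^3$ has at least $w$ recurrences of order $n$ in that interval.*

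Here recurrences are defined from local maxima as in Section II. Since $\gamma$ does not depend on $N$, the ripple cannot account for them. The theorem applies to $E_1$ itself, and to $\bar E_1$ when the passband of the filter is wide enough.

**Lemma 3.** *Let $f$ be almost periodic, with $f(s)<f(0)$ for all $s\ne0$. For each $n$ there are $W_n,\gamma_n>0$ with the following property. If $\tilde f$ is real-analytic and $|\tilde f(s_0+s)-f(s)|\le\gamma_n$ for $|s|\le W_n$, then the earliest maximizer of $\tilde f$ on $[s_0-W_n,s_0+W_n]$ is an $n$oR of $\tilde f$.*

*Proof.* For $n=1$, take $W_1=1$ and $2\gamma_1<f(0)-\max f(\pm1)$. The maximum is then interior.

For the inductive step, choose $P>2W_n$ with $\sup|f(\cdot+P)-f|\le\gamma_n/2$. Put $W_{n+1}=P+W_n$. Choose $\gamma_{n+1}\le\gamma_n/2$ such that

$$2\gamma_{n+1}<f(0)-\max_{W_n\le|s|\le W_{n+1}}f(s).$$

Then $\tilde f$ has an $n$oR in each of the three windows of half-width $W_n$ centered at $s_0-P$, $s_0$, and $s_0+P$. Its earliest maximizer on the large window lies in the middle one, so it is an $n$oR. Both neighboring $n$oRs lie in the large window. The earlier one is strictly lower, and the later one is not higher. ∎

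*Proof of Theorem 4.* Let $v$ be the $2\pi$-periodic solution of the KdV equation

$$v_s=\tfrac16v_{xxx}+\varepsilon vv_x,\qquad v(x,0)=2\cos x. \tag{13}$$

Put $f(s)=|\hat v_1(s)|^2$, where $\hat v_1$ is the first Fourier coefficient. Appendix B shows that $E_1/E\to f$, uniformly for bounded $s$. Conservation of $\int v^2$ gives $f\le1$, with equality only when $v$ is a translate of $2\cos x$.

We use the following facts about smooth, zero-mean periodic solutions of KdV [18,19].

- They are almost periodic in time.
- There are global real-analytic Birkhoff coordinates, one complex coordinate for each $k\ge1$. Their differential at zero is a weighted Fourier transform.
- The $k$th coordinate vanishes exactly when the $k$th gap of the Hill operator is closed.
- The flow rotates the $k$th coordinate at a frequency $\varpi_k$ that is real-analytic in the data. A translation by $b$ rotates it by $kb$.
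- In the standard normalization, $\varpi_k=(2\pi k)^3-6I_k+O(|I|^2)$, where the $I_k$ are the actions.

By Ince's theorem, all gaps of a nonzero cosine potential are open [20].

Suppose that $f(s)=1$ for some $s\neq0$. Then the phases $(2\varpi_1-\varpi_2)s$ and $(3\varpi_1-\varpi_3)s$ are multiples of $2\pi$. Hence

$$p\,(2\varpi_1-\varpi_2)=q\,(3\varpi_1-\varpi_3)$$

for some integers $(p,q)\ne(0,0)$.

Both sides are analytic in $\varepsilon$. For small $\varepsilon$, the action $I_1$ is of exact order $\varepsilon^2$, while $I_2,I_3=O(\varepsilon^4)$. An identity in $\varepsilon$ would therefore require both $6p=24q$ and $2p=3q$, which is impossible. So each relation holds only on a discrete set of $\varepsilon$.

Outside a countable set, $f$ thus satisfies the hypotheses of Lemma 3. Apply the lemma at $w$ positive $(\gamma_n/3)$-almost periods $s_0$, chosen so that their windows are disjoint and lie in $s>0$. Taking $\gamma=\gamma_n/3$ completes the proof. ∎

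## VII. Discussion and Conclusions

We have proved that long FPUT lattices have recurrences of any prescribed order. At weak nonlinearity, the super-recurrence period is given by (7) in both lattices. In the ranges of Theorem 2, the higher periods are given by (11), and their singularities are exactly the resonances at which the continued fraction terminates. This establishes the resonance mechanism conjectured by Pace and Campbell in those ranges. It also shows that singularities occur at arbitrarily low energies, where the modulations are very shallow and none had been observed.

The results have limits. They are asymptotic in $N$, and we give no explicit threshold. They concern finitely many recurrences at a time, with limits taken in the order shown in (11). The particular singularities plotted in Ref. [5], such as the one at $N=31$ and $R\approx4.5$, lie outside the range of Theorems 1–3. We have not addressed the breakdown of recurrences at high energy.

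The published data suggest that the mechanism reaches further than the proofs. In case (β), equation (11) is the recursion

$$T_{n+1}=\frac{T_n}{\|T_n/T_{n-1}\|},\qquad n\ge2.$$

For $N=31$ and $E\beta=0.4589$, Ref. [5] reports the periods $5.38\times10^3$, $1.88\times10^4$, $3.85\times10^4$, and $6.94\times10^5$. These are compatible with the recursion within the rounding of the quoted digits. For the α data at $E\alpha^2=4.35\times10^{-4}$, the same recursion matches the third period within rounding. It gives about $1.6\times10^6$ for the fourth, against the reported $2.05\times10^6$. Finding the periods when several beat frequencies contribute comparably remains open.

## Appendix A: The Series

### 1. Absence of low-order resonances

Let $L=10$ for α and $L=17$ for β. For $\mathbf m\in\mathbb Z^{\mathcal K}$, put

$$|\mathbf m|=\sum_j j|m_j|,\qquad P_1=\sum_j jm_j,\qquad P_3=\sum_j j^3m_j .$$

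Let $\mathbf e_k$ denote the unit vectors.

**Lemma 4.** *If $k\in\mathcal K$, $|\mathbf m|\le L$, $P_1=k$, and $P_3=k^3$, then $\mathbf m=\mathbf e_k$.*

*Proof.* Split $\mathbf m=\mathbf m^+-\mathbf m^-$ into its positive and negative parts, and let $J=|\mathbf m^-|$. Then $k+2J\le L$. The vectors $\mathbf m^+$ and $\mathbf m^-+\mathbf e_k$ describe two partitions of $M=k+J$ with the same sum of cubes. We must show that they coincide. A partition of $M$ is determined by its parts greater than 1, and we write repeated parts as powers.

For α and $M\le7$, the possible collections of such parts are

$$\emptyset,\ 2,\ 2^2,\ 2^3,\ 3,\ 3\,2,\ 3\,2^2,\ 3^2,\ 4,\ 4\,2,\ 4\,3,\ 5,\ 5\,2,\ 6,\ 7.$$

Their values of $\sum(j^3-j)/6$ are $0,1,2,3,4,5,6,8,10,11,14,20,21,35,56$, which are distinct.

For β and $M\le14$, the collections and their values of $\sum(j^3-j)/24$ are as follows.

| Parts | Values |
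|---|---|
| $3^i$, $0\le i\le4$ | 0 to 4 |
| $5\,3^i$, $0\le i\le3$ | 5 to 8 |
| $5^2$; $5^2\,3$ | 10; 11 |
| $7\,3^i$, $0\le i\le2$ | 14 to 16 |
| $7\,5$; $7^2$ | 19; 28 |
| $9$; $9\,3$; $9\,5$ | 30; 31; 35 |
| $(11)$; $(11)\,3$; $(13)$ | 55; 56; 91 |

These values are also distinct.

For larger $M$ we have $J\le2$ and $k\ge6$. The common sum of cubes then lies between $k^3$ and $k^3+8$. If $\mathbf m^+$ had a part greater than $k$, the sum would be at least $(k+1)^3$. If all its parts were less than $k$, convexity would bound the sum by $(k-1)^3+27<k^3$. So its largest part is $k$. Removing that part leaves two partitions of $J\le2$ with equal sums of cubes, and these coincide. ∎

### 2. Construction

The function $U=\varepsilon u$ solves (1) with $g$ replaced by $G=U^2$ or $G=\varsigma U^3$. Introduce variables $z_j,\bar z_j$ of weight $j$, for $j\in\mathcal K$, which rotate according to $\partial_\tau z_j=i\Omega_jz_j$. We seek

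$$U=\sum_{k\in\mathcal K}U_k(z,\bar z)\,2\cos kx,\qquad \Omega_k=\mu_k+h^2\Lambda_k .$$

Here $U_k$ is a polynomial of weight at most $L$ with real coefficients, symmetric under $z\leftrightarrow\bar z$. The shift $\Lambda_k$ is a real polynomial in the $|z_j|^2$ without constant term.

Let $U_{k,\mathbf m}$ collect the monomials $z^a\bar z^b$ of $U_k$ with $a-b=\mathbf m$, and define $G_{k,\mathbf m}$ likewise. The equation is

$$\big[\mu_k^2-(\mathbf m\cdot\Omega)^2\big]U_{k,\mathbf m}+h^2\mu_k^2\,G_{k,\mathbf m}=0. \tag{14}$$

We normalize $U_{k,\mathbf e_k}=z_k$. For $\mathbf m=\mathbf e_k$, equation (14) then reads

$$\Omega_k^2=\mu_k^2\big(1+h^2G_{k,\mathbf e_k}/z_k\big). \tag{15}$$

We solve by induction on the weight $W\le L$. The part of $G$ of weight $W$ depends only on lower weights of $U$. So (15) determines $\Lambda_k$ through weight $W-k$.

For $\mathbf m\ne\pm\mathbf e_k$, the part of (14) of weight $W$ says that $\mu_k^2-(\mathbf m\cdot\mu)^2$ times the unknown equals $h^2$ times a known quantity. Indeed, $\Lambda_j$ enters only if $m_j\neq0$, and only through weight $W-|\mathbf m|\le W-j$. The divisor is

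$$k^2-P_1^2-\tfrac13h^2\,(k^4-P_1P_3)+O(h^4).$$

It is of order 1 if $|P_1|\ne k$. Otherwise it is of exact order $h^2$, by Lemma 4. Induction now gives three properties.

1. All coefficients are analytic in $h^2$ near zero.
2. At $h=0$, only monomials with $|P_1|=k$ survive in $U_k$.
3. Every monomial in $U_k$ has weight at least $k$, and its weight has the parity of $k$.

The residual is $h^2$ times a polynomial whose monomials have weight at least 11 for α, or at least 19 for β. It has zero mean and bounded degree in $x$, so no aliasing occurs for large $N$.

Now put $z_j=\varepsilon^jc_je^{i\vartheta_j}$ with real $c_j$, and let $u^a=U/\varepsilon$. The initial velocity vanishes by symmetry. The remaining initial conditions are $\varepsilon^{-k}U_k|_{\tau=0}=2\delta_{k1}$.

These equations are analytic in $(c,h^2,\varepsilon^2)$. At $\varepsilon=0$ they are triangular in $c$, with diagonal entries 2. The implicit function theorem gives an analytic solution with $c_1=1+O(\varepsilon^2)$. This proves Proposition 1(i).

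### 3. Leading coefficients

At $h=0$, the part of $U_k$ of weight $k$ is $Z_k(z)+Z_k(\bar z)$. Put $Z=\sum Z_ke^{ikx}$, with $Z_1=z_1$. By (14), the coefficient in $Z_k$ of a monomial $z^a\ne z_k$ is $3k/(k^3-P_3(a))$ times its coefficient in the $e^{ikx}$ component of $G(Z)$.

For α this gives

$$Z_2=z_2+z_1^2,\qquad Z_3=z_3+z_1z_2+\tfrac34z_1^3,$$

$$Z_4=z_4+\tfrac23z_1z_3+\tfrac14z_2^2+\tfrac89z_1^2z_2+\tfrac12z_1^4 .$$

For β it gives

$$Z_3=z_3+\tfrac{3\varsigma}8z_1^3,\qquad Z_5=z_5+\tfrac{15\varsigma}{32}z_1^2z_3+\tfrac9{64}z_1^5,$$

$$Z_7=z_7+\tfrac{7\varsigma}{24}z_1^2z_5+\tfrac{7\varsigma}{32}z_1z_3^2+\tfrac{63}{256}z_1^4z_3+\tfrac{27\varsigma}{512}z_1^7 .$$

At $h=\varepsilon=0$ the initial conditions are $Z_k(c)=\delta_{k1}$. Hence

$$(c_2,c_3,c_4)=\big(-1,\tfrac14,-\tfrac1{36}\big)\ \ (\alpha),\qquad (c_3,c_5,c_7)=\big(-\tfrac{3\varsigma}8,\tfrac9{256},-\tfrac{3\varsigma}{2048}\big)\ \ (\beta).$$

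We set $b_i=|c_{k_i}|$ at these values.

For the frequencies, let $\gamma_k$ be the coefficient of $z_k|z_1|^2$ in $G_{k,\mathbf e_k}$ at $h=0$. By (15), $\Lambda_k=\frac12k\gamma_k\varepsilon^2+O(\varepsilon^2\eta)$ for $k=1,k_1,k_2,k_3$.

In the β lattice, cubing the linear terms gives $\gamma_1=9\varsigma$, and $\gamma_k=12\varsigma$ for $k\ge3$.

In the α lattice, the term $z_1^2$ in $U_2$ gives $\gamma_1=2$. For $k=2,3,4$, equation (14) gives the terms $(2/k)z_1z_k$ in $U_{k+1}$ and $-(2/k)\bar z_1z_k$ in $U_{k-1}$. Their contributions cancel, so $\gamma_k=0$.

Thus, for $k=k_i$ with $i\le3$,

$$\nu_i=\frac{k^3-k}6-\frac{k^5-k}{120}h^2+\lambda k\varepsilon^2+O(\eta^2),$$

where $\lambda=1$ for α and $\lambda=-3\varsigma/2$ for β. For every $i$ we have $\nu_i=(k_i^3-k_i)/6+O(\eta)$. This proves Proposition 1(ii).

### 4. The filtered deficit

The function $D^a$ is $\varepsilon^{-2}$ times a polynomial in $z,\bar z$ that is symmetric and has real coefficients. A monomial with $P_1\neq0$ has slow-time frequency at least $1/(2h^2)$ in absolute value, so the filter removes it. A monomial with $P_1=0$ depends only on the phases $\varphi_i=k_i\vartheta_1-\vartheta_{k_i}=\nu_is$. The filter multiplies it by a bounded real factor that is even in $\mathbf m$.

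Group the nonconstant monomials by the largest index $k=k_i$ with $m_k\ne0$. Since $P_1=0$, their weight is even and at least $2k$. They therefore have size $O(\varepsilon^{2k-2})=O(\zeta^i)$, which gives (3).

For $i\le3$, the leading terms have weight exactly $2k$, and we may evaluate them at $h=0$. They have the form $z_k\bar z^b$ with $b\neq\mathbf e_k$, or its conjugate. Their frequencies lie in $[-100,100]$, so the filter leaves them unchanged.

Such a term arises in some $e_l$, with $2\le l\le k$, as a product of two monomials of $U_l$. One factor contains $z_k$. The other contains only $\bar z$, so by property 2 it is a monomial of $Z_l(\bar z)$. The potential and kinetic parts of $e_l$ contribute equally, giving an overall factor 4, which cancels $\mathcal H=4$.

Now set $\varphi_1=\dots=\varphi_{i-1}=0$. For $l<k$, the contribution is a multiple of $Z_l(\bar z)$, and it vanishes because $Z_l(c)=0$. For $l=k$, it is

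$$\varepsilon^{-2}z_k\big(Z_k(\bar z)-\bar z_k\big)=-\zeta^ic_k^2\,e^{-i\varphi_i}.$$

Adding the conjugate gives (4), and proves Proposition 1(iii). ∎

## Appendix B: Error Estimates

### 1. The energy of the error

Let $w=u-u^a$ and $\mathsf f=g(u^a+w)-g(u^a)$, and denote the residual of $u^a$ by $\mathrm{Res}$. Put

$$a_k=w_k-i\mu_k^{-1}\partial_\tau w_k,\qquad \mathcal N^2=\sum_k|a_k|^2 .$$

Then $\langle w^2\rangle\le2\mathcal N^2$ and $\max|w|\le Ch^{-1/2}\mathcal N$. Moreover,

$$\partial_\tau a_k=i\mu_ka_k+i\mu_kh^2\mathsf f_k+i\,\mathrm{Res}_k/\mu_k. \tag{16}$$

Define

$$\mathcal E=\mathcal N^2+h^2\big\langle\Gamma(u^a+w)-\Gamma(u^a)-g(u^a)w\big\rangle .$$

Differentiation gives

$$\partial_\tau\mathcal E=h^2\big\langle u^a_\tau\,[\mathsf f-g'(u^a)w]\big\rangle+O\big(\mathcal N\,\langle\mathrm{Res}^2\rangle^{1/2}\big). \tag{17}$$

We work as long as $\mathcal N\le1$ in the α lattice, or $\mathcal N\le h^{1/2}$ in the β lattice. Then $\mathcal E=(1+o(1))\mathcal N^2$.

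In the β lattice $w$ is bounded, so the first term in (17) is $O(h^2\varepsilon^2\mathcal N^2)$.

In the α lattice, that term is

$$h^2\varepsilon\langle u_\tau^aw^2\rangle=-8h^2\varepsilon\,\Omega_1\sin\vartheta_1\sum_{k=1}^{N-1}w_kw_{k+1}+O(h^2\varepsilon^2\mathcal N^2). \tag{18}$$

The first term on the right is too large by a factor $1/\varepsilon$. We remove it by a normal-form correction of the energy, a standard device going back to Shatah [21].

Expand that term in monomials $e^{\pm i\vartheta_1}a_k^\pm a_{k+1}^\pm$, where $a^+=a$ and $a^-=\bar a$. Their linear frequencies are $d=\pm\mu_1\pm\mu_k\pm\mu_{k+1}$. All satisfy $|d|\ge ch^2k^2$. Indeed,

$$\mu_1+\mu_k-\mu_{k+1}=\frac4h\sin\frac h2\,\sin\frac{kh}2\,\sin\frac{(k+1)h}2\ge ch^2k^2,$$

and, up to an overall sign, the other combinations are at least $\mu_1$.

Let $B$ be the sum of these terms, each divided by its $id$. Its coefficients are $O(\varepsilon/k^2)$, so $|B|\le C\varepsilon\mathcal N^2$. By (16), the linear part of $\partial_\tau B$ reproduces the first term on the right of (18). Three remainders are left.

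- The shift $\Omega_1-\mu_1$ contributes $O(h^2\varepsilon^3\mathcal N^2)$.
- Since $|\mathsf f_k|\le\langle|\mathsf f|\rangle\le C\varepsilon\mathcal N$ and $\mu_k\le k$, the nonlinearity contributes at most $Ch^2\varepsilon^2\mathcal N\sum_k|a_k|/k\le Ch^2\varepsilon^2\mathcal N^2$.
- The residual contributes $O(h^2\varepsilon^{\ell+1}\mathcal N)$.

Put $\tilde{\mathcal E}=\mathcal E-B$ for α and $\tilde{\mathcal E}=\mathcal E$ for β. In both lattices $\tilde{\mathcal E}$ is comparable to $\mathcal N^2$, it vanishes at $s=0$, and

$$|\partial_s\tilde{\mathcal E}|\le C\varepsilon^2\tilde{\mathcal E}+C\varepsilon^\ell\tilde{\mathcal E}^{1/2}.$$

Gronwall's inequality gives

$$\mathcal N\le C_K\,\varepsilon^\ell|s|\qquad\text{for }|s|\le(K+1)/\varepsilon^2. \tag{19}$$

The resulting bounds are $O(\varepsilon^8)$ for α and $O(\varepsilon^{16})=O(h^{4/5})$ for β. They are stronger than the working assumptions on $\mathcal N$, so by continuity those assumptions hold on the whole interval.

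### 2. Proof of Proposition 2

The modes $k\ge2$ of $u^a$ are $O(\zeta^{1/2})$. Hence (2) and (19) give

$$|D-D^a|\le C\big(\zeta^{1/2}\mathcal N+\mathcal N^2\big)\le C_K\,\varepsilon^p|s|$$

on the interval in (19). Both $D$ and $D^a$ are bounded for all times.

Convolve the difference with $\chi^{(r)}$ at a point $|s|\le K/\eta$. The region $|s-s'|\le\varepsilon^{-2}$ contributes $O(\varepsilon^p/\eta)$. The rest is smaller than any power of $\varepsilon$, because $\chi$ is a Schwartz function. This proves (5). ∎

### 3. The KdV limit at fixed R

This approximation is known [10,11]; we include the short argument in our normalization. With $v$ from (13), put

$$v_\pm=v(\tau\pm x,h^2\tau),\qquad u^a=v_++v_--\tfrac12h^2\varepsilon\,\partial_x^2\big(\partial_x^{-1}v_+\,\partial_x^{-1}v_-\big).$$

On smooth functions, $\mu^2=-\partial_x^2-\frac13h^2\partial_x^4+O(h^4)$. At order $h^2$, the terms in (1) involving only $v_+$ or only $v_-$ cancel by (13). The cross term cancels because

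$$(\partial_\tau^2-\partial_x^2)\big(\partial_x^{-1}v_+\,\partial_x^{-1}v_-\big)=-4v_+v_-+O(h^2).$$

For bounded $s$, the residual is therefore $O(h^4)$, and the initial error is $O(h^2)$. Projecting $u^a$ onto the modes $1,\dots,N$ changes these by less than any power of $h$.

Equation (17) now gives $|\partial_s\mathcal E|\le C\mathcal E+Ch^2\mathcal E^{1/2}$. Thus $\mathcal N=O(h^2)$ for bounded $s$, and $E_1/E=|\hat v_1|^2+O(h^2)$. ∎
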